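\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[On maximal subgroups of $F$ and overgroups of $\mathcal F$]{On the isomorphism types of maximal subgroups of Thompson's group $F$ and the overgroups of the $3$-colorable subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

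\begin{abstract}
Aiello and Nagnibeda obtained three maximal subgroups of infinite index in Thompson's group $F$ from Jones's $3$-colorable subgroup $\CF$. Golan later showed that all known maximal subgroups of infinite index acting minimally on $(0,1)$ are isomorphic to Brown--Thompson groups $F_m$, and asked whether this is always so. We characterize the groups that are isomorphic to a maximal subgroup of infinite index of $F$. In particular, every closed subgroup that acts minimally and maps onto the abelianization of $F$ is such a group. We deduce a negative answer to Golan's question, with infinitely many non-isomorphic counterexamples, one of which is of type $F_\infty$. We also prove that exactly eleven subgroups of $F$ contain $\CF$, which confirms a prediction of Aiello and Nagnibeda.
\end{abstract}

\maketitle

\section*{Introduction}

The unitary representations of Thompson's group $F$ constructed by Jones \cite{Jo1,Jo2} brought to light several subgroups of $F$, among them the oriented subgroup $\vec F$ and the $3$-colorable subgroup $\CF$. These two are copies of the Brown--Thompson groups $F_3$ and $F_4$, obtained by replacing each vertex of a ternary or quaternary tree with a fixed binary tree \cite{Ren}. Both have played a role in the search for maximal subgroups of infinite index in $F$.

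The first such maximal subgroups were the stabilizers of points of $(0,1)$, studied by Savchuk \cite{Sav}. They form three isomorphism classes \cite{GS2}. Golan and Sapir \cite{GS1} used $\vec F$ to produce an example without fixed points, and Golan found others in \cite{G1}. Aiello and Nagnibeda \cite[Theorem 4.6]{AN} proved that $\CF$ lies in three maximal subgroups $M_0,M_1,M_2$ of infinite index in the rectangular subgroup $K_{(2,2)}\cong F$. They gave evidence that there are no other subgroups strictly between $\CF$ and $K_{(2,2)}$, and raised the question of the isomorphism types of maximal subgroups.

Much has been learned since then. Golan \cite{G2} proved that every maximal subgroup of infinite index is \emph{closed}, that is, it contains every element of $F$ which agrees piecewise with its elements. She also realized $F_{p+1}$ as a maximal subgroup for every prime $p$. In \cite{G3} she realized $F$ itself, announced the same result for all $F_m$, and showed that every known maximal subgroup of infinite index which acts minimally on $(0,1)$, including those of \cite{AN}, is isomorphic to some $F_m$. This led her to ask whether all of them are, and more generally to ask for a characterization of the isomorphism types of maximal subgroups of infinite index \cite[Problem 1.4]{G3}. The finitely generated ones are of type $F_\infty$, as the groups $F_m$ are \cite{G4}.

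This paper has three main results. The first, Theorem \ref{thm-lattice}, lists all the subgroups of $F$ that contain $\CF$. There are eleven, and $M_0,M_1,M_2$ are indeed the only ones strictly between $\CF$ and $K_{(2,2)}$.

The second, Theorem \ref{thm-real}, shows that for minimal actions the known necessary conditions are also sufficient, up to isomorphism. \emph{Every closed subgroup of $F$ which acts minimally on $(0,1)$ and maps onto the abelianization of $F$ is isomorphic to a maximal subgroup of infinite index.} No finiteness assumption is needed. Together with a description of the maximal subgroups that do not act minimally, this characterizes the groups that occur as maximal subgroups of infinite index of $F$ (Corollary \ref{cor-char}).

The third, Theorem \ref{thm-exotic}, answers Golan's question in the negative. \emph{For each $r\in\{2,3,\ldots,\infty\}$ there is a maximal subgroup $H_r$ of infinite index which is transitive on increasing $n$-tuples of dyadic rationals for all $n$, has free abelianization of rank $r$, and is not isomorphic to any $F_m$. The group $H_2$ is of type $F_\infty$.} We do not decide whether there are uncountably many isomorphism classes of maximal subgroups, and we do not treat the part of Golan's problem that concerns maximal subgroups of $F_n$ for $n>2$.

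We rely on several earlier ideas. Maximality is deduced from Golan's generation theorem by showing that an automaton has essentially no proper quotients, a strategy from \cite{G1,G2} which has a counterpart for $V$ in \cite{BBQS}. The idea of obtaining maximal copies of $F_m$ by varying the binary trees that replace the carets is reported in the introduction of \cite{G3}. The moves that we apply to presentations are due to Guba and Sapir \cite{GuS2}. Our contribution here is a normal form, available for all the groups in question, in which every generator carries a recognizable code. The invariant that separates $H_2$ from $F$ is the determinant of Parry and Sullivan \cite{PS}, used in the manner of Matsumoto and Matui \cite{MM1,MM2}.

The paper is organized as follows. Section \ref{sec1} collects the tools. Section \ref{sec2} deals with the overgroups of $\CF$ and is independent of the later sections. Sections \ref{sec3} and \ref{sec4} treat non-minimal and minimal actions, respectively. In Section \ref{sec5} we construct the groups $H_r$ and compare them with the Brown--Thompson groups.

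\section{Preliminaries and notation}\label{sec1}

In this section we fix the notation and recall what we need about closed subgroups and diagram groups. General references are \cite{CFP} and \cite{GuS1}.

For $m\geq 2$, the group $F_m$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with slopes in $m^{\IZ}$ and finitely many breakpoints, all in $\IZ[1/m]$. It is also called a Higman--Thompson group. We write $F=F_2$, denote its standard generators by $x_0,x_1$, and use $\circ$ for the usual composition. The abelianization map of $F$ is $\pi(f)=(\log_2f'(0),\log_2f'(1))$, and $K_{(2,2)}=\pi^{-1}(2\IZ\oplus2\IZ)$. Subgroups of finite index contain $[F,F]$. Hence a maximal subgroup $M$ has infinite index if and only if $\pi(M)=\IZ^2$. An action is \emph{minimal} if all its orbits are dense.

A finite binary word $u$ determines the standard dyadic interval $[u]$. We call $u$ \emph{inner} if it contains both digits, that is, if $[u]\subset(0,1)$. An element of $F$ has the \emph{branch pair} $u\to v$ if it maps $[u]$ affinely onto $[v]$. For $H\leq F$ we write $u\sim_Hv$ if some element of $H$ has this branch pair. In that case $uz\sim_Hvz$ for all $z$. The \emph{closure} ${\rm Cl}(H)$ consists of the elements of $F$ having a tree diagram all of whose branch pairs satisfy $u\sim_Hv$, and $H$ is \emph{closed} if $H={\rm Cl}(H)$.

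\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{G2}}]\label{thm-golan}
Every maximal subgroup of infinite index of $F$ is closed. If $G\leq F$ satisfies $\pi(G)=\IZ^2$ and $[F,F]\leq{\rm Cl}(G)$, then $G=F$.
\end{theorem}

\begin{corollary}\label{cor-gen}
Let $G\leq F$ satisfy $\pi(G)=\IZ^2$. Suppose that one $\sim_G$-class contains, for every inner word $u$, all sufficiently long words $uz$. Then $G=F$.
\end{corollary}
\begin{proof}
In a tree diagram of an element of $[F,F]$, the first and last branch pairs have the form $u\to u$ and the others consist of inner words. After refining the latter, all their words lie in the given class. So $[F,F]\leq {\rm Cl}(G)$.
\end{proof}

A \emph{substitution} $\CP$ on a countable alphabet $A$ assigns to each letter $e$ one \emph{rule} $e\to W_e$, where $W_e$ is a non-empty word. An \emph{expansion} of a word is the result of applying finitely many rules to it. We write $\equiv$ for equality in the monoid presented by the rules.

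The \emph{Squier complex} of $\CP$ has the words as vertices, an edge from $UeV$ to $UW_eV$ for each triple $(U,e,V)$, and a square for each pair of applications of rules at different positions of a word. Its fundamental group at $W$ is the \emph{diagram group} $D(\CP,W)$. Two distinct edges leaving the same vertex span a square, so every path is homotopic to a forward path followed by a backward path. In particular,
\[
U\equiv V\quad\Longleftrightarrow\quad U\text{ and }V\text{ have a common expansion.}
\]
For a path $\gamma$, let $\nu_e(\gamma)$ be the signed number of times that it uses the rule of $e$. This gives a homomorphism $\nu\colon D(\CP,W)\to\IZ^{(A)}$ to the free abelian group on $A$.

A substitution is \emph{binary} if every $W_e$ has length two. We then write $e\to(e\cdot0)(e\cdot1)$, and define the \emph{descendants} $e\cdot u$ for all binary words $u$ by iteration. Once a root letter $\rho$ is chosen, we call $\rho\cdot u$ the \emph{label} of $u$. Forward paths from $\rho$, up to squares, are finite binary trees. Thus $D(\CP,\rho)$ is identified with the group of elements of $F$ having a tree diagram in which the two words of each branch pair have the same label. This subgroup is closed, and every closed subgroup arises in this way, with the $\sim_H$-classes as letters.

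The next lemma is a version of the transformations in \cite[Section 4]{GuS2}. We include a proof because we change infinitely many rules at once.

\begin{lemma}\label{lem-moves}
The following moves change neither the monoid nor the group $D(\CP,W)$.
\begin{enumerate}
\item[(M1)] Adding or deleting a set of letters which occur neither in $W$ nor in the rules of the other letters, provided that their own rules expand each of them to a word in the other letters.
\item[(M2)] Given a rank function $A\to\{0,1,2,\ldots\}$, replacing each $W_e$ by a word $W_e'$ which equals $W_e$ modulo the rules of $\CP$ of letters of smaller rank than $e$.
\end{enumerate}
The coordinate $\nu_e$ is preserved if $e$ is not added or deleted in {\rm (M1)} and its rule is not used in the derivations in {\rm (M2)}.
\end{lemma}
\begin{proof}
Suppose that we assign a word to each letter, and to each rule a path between the images of its two sides. This defines a functor between fundamental groupoids of Squier complexes, because paths in disjoint subwords commute.

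For (M1), send each extra letter to its expansion in the other letters, and its rule to a constant path. This functor is a left inverse of the inclusion. The paths which perform these expansions form a natural isomorphism between the identity and the other composite.

For (M2), let $\gamma_e$ be a path from $W_e$ to $W'_e$ which uses rules of smaller rank, and let $\delta_e,\delta'_e$ be the old and new edges leaving $e$. Put $\Phi(\delta'_e)=\delta_e\gamma_e$ and, by induction on the rank, $\Psi(\delta_e)=\delta'_e\Psi(\gamma_e)^{-1}$. The same induction shows that $\Phi$ and $\Psi$ are mutually inverse. The last assertion is clear from these formulas.
\end{proof}

\section{The subgroups of $F$ containing $\CF$}\label{sec2}

The aim of this section is to determine all the overgroups of $\CF$. We do so by recording how an element of $F$ permutes the three colors near each point.

Let $\omega\colon\IZ[1/2]\to\IZ_3$ be the unique ring homomorphism. On $(0,1)$ it is the \emph{weight} of \cite{AN}, since $\omega(.a_1\ldots a_n)=\sum_j(-1)^ja_j$. The sets $S_i=\omega^{-1}(i)\cap(0,1)$ are dense, and $\CF=\bigcap_i\stab(S_i)$ by \cite[Lemma 2.7]{AN}. If $\sigma$ denotes conjugation by $t\mapsto1-t$, the three subgroups of \cite{AN} are
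\[
M_0=\langle\CF,x_0^2\rangle,\qquad M_1=\langle\CF,x_1^2\rangle,\qquad M_2=\langle\CF,\sigma(x_1)^2\rangle .
\]

\begin{theorem}\label{thm-lattice}
Exactly eleven subgroups of $F$ contain $\CF$. They are $\CF$, the groups
\[
M_0=\stab(S_2),\quad M_1=\stab(S_0)\cap K_{(2,2)},\quad M_2=\stab(S_1)\cap K_{(2,2)},
\]
the groups $\stab(S_0)$ and $\stab(S_1)$, and the five subgroups containing $K_{(2,2)}$.
\end{theorem}

The three displayed equalities are due to Aiello \cite{A}. They will be recovered in the proof, as will the maximality of the $M_i$ in $K_{(2,2)}$.

If $g\in F$ is given by $t\mapsto2^kt+\beta$ near $x$, let $\eps_g(x)$ be the permutation $i\mapsto(-1)^ki+\omega(\beta)$ of $\IZ_3$. Then $\eps_g$ is a step function and
\[
\eps_{g\circ h}(x)=\eps_g(h(x))\,\eps_h(x).
\]
Let $\tau_i$ be the transposition fixing $i$. We have $g\in\stab(S_i)$ if and only if $\eps_g$ takes values in $\{1,\tau_i\}$, and $g\in\CF$ if and only if $\eps_g=1$. The value of $\eps_g$ near $0$ lies in $\{1,\tau_0\}$, its value near $1$ lies in $\{1,\tau_1\}$, and both are trivial exactly when $g\in K_{(2,2)}$.

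A \emph{jump} of $g$ is a point $x\in(0,1)$ with $\eps_g(x^-)\neq\eps_g(x^+)$. Such a point is dyadic, and both permutations send $\omega(x)$ to $\omega(g(x))$. Therefore
\begin{equation}\label{eq-jump}
\eps_g(x^+)=\eps_g(x^-)\,\tau_{\omega(x)} .
\end{equation}
For $x<y$ in $S_i$, an \emph{$i$-swap} on $[x,y]$ is an element $h$ with $\eps_h=\tau_i$ on $(x,y)$ and $\eps_h=1$ outside $[x,y]$. The affine pieces of $x_0^2$ are $4t$, $2t+\frac14$, $\frac t2+\frac58$ and $\frac t4+\frac34$, so $x_0^2$ is a $2$-swap. Transporting it by $t\mapsto(t+1)/2$ and then by $t\mapsto1-t$ shows that $x_1^2$ is a $0$-swap and $\sigma(x_1)^2$ is a $1$-swap.

The following transitivity property is well known.

\begin{lemma}\label{lem-trans}
Let $0=t_0<\cdots<t_n=1$ and $0=t_0'<\cdots<t_n'=1$ be dyadic, with $\omega(t_j)=\omega(t'_j)$ for all $j$. Then some $f\in\CF$ sends each $t_j$ to $t'_j$ and is the identity on every $[t_{j-1},t_j]$ whose endpoints it fixes.
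\end{lemma}
\begin{proof}
An interval of dyadic length $\ell$ can be cut into $N$ intervals with lengths in $4^{\IZ}$, for every large $N$ congruent to $\omega(\ell)$ modulo $3$. Cut corresponding intervals into the same number of such pieces, in the same way if they coincide, and match the pieces affinely. The slopes lie in $4^{\IZ}$ and the weights of the cut points are preserved, so $\eps_f=1$.
\end{proof}

\begin{lemma}\label{lem-swaps}
Let $\CF\leq G\leq F$, and let $I\subseteq\IZ_3$ be the set of weights of jumps of elements of $G$.
\begin{enumerate}
\item For $i\in I$, the group $G$ contains an $i$-swap on every interval with endpoints in $S_i$.
\item If $I$ has at least two elements, then $I=\IZ_3$.
\item If $I=\{i\}$, then $\stab(S_i)\cap K_{(2,2)}\leq G$. If $I=\IZ_3$, then $K_{(2,2)}\leq G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x\in S_i$ be a jump of $g\in G$, and let $J$ be a small open interval around $x$ containing no other jump. By Lemma \ref{lem-trans}, some $f\in\CF$ supported in $g(J)$ moves $g(x)$. For $h=g^{-1}\circ f\circ g$ we have $\eps_h(y)=\eps_g(h(y))^{-1}\eps_g(y)$. By \eqref{eq-jump} this is $\tau_i$ if $y$ lies between $x$ and $h^{-1}(x)$, and $1$ otherwise. So $h$ is an $i$-swap. Composing it on the right with elements of $\CF$ gives $i$-swaps on all the other intervals.

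(2) Let $i\neq j$ be in $I$. Take in $G$ an $i$-swap $h$ on $[x,y]$ and a $j$-swap $h'$ with a jump $p\in h((x,y))$. Then $h^{-1}(p)$ is a jump of $h'\circ h$ of weight $\tau_i(j)\notin\{i,j\}$.

(3) Let $g$ belong to the group which we claim to lie in $G$. We argue by induction on the number of jumps of $g$. If there are none, then $g\in\CF$. Otherwise, the transpositions attached to the jumps by \eqref{eq-jump} have trivial product. A product of one, two or three distinct transpositions is non-trivial, so two jumps $x<y$ have the same weight $j$, and $j\in I$ in both cases. Let $h\in G$ be a $j$-swap on $[x,y]$. Then $g\circ h^{-1}$ lies in the same group as $g$. It has two jumps fewer, because $\eps_{g\circ h^{-1}}(h(t))=\eps_g(t)\eps_h(t)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lattice}]
Let $G$ and $I$ be as in Lemma \ref{lem-swaps}. If $I$ is empty, then $\eps_g$ is constant for each $g\in G$, with value in $\{1,\tau_0\}\cap\{1,\tau_1\}$. Hence $G=\CF$. If $I=\IZ_3$, then $G$ is the preimage of one of the five subgroups of $F/K_{(2,2)}\cong\IZ_2\oplus\IZ_2$.

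Suppose that $I=\{i\}$. For $g\in G$, the values of $\eps_g$ lie in one left coset of $\{1,\tau_i\}$, which meets both $\{1,\tau_0\}$ and $\{1,\tau_1\}$. A coset contains only one transposition, so this coset contains $1$. Thus
\[
\stab(S_i)\cap K_{(2,2)}\leq G\leq\stab(S_i).
\]
The values of $\eps_g$ near $0$ and $1$ show that the two outer groups coincide for $i=2$, and that the index is at most two for $i=0,1$. It equals two. Indeed, the element of $F$ with affine pieces $2t$, $t+\frac38$ and $\frac t4+\frac34$ lies in $\stab(S_0)\setminus K_{(2,2)}$, and $\sigma$ exchanges $\stab(S_0)$ and $\stab(S_1)$. Finally, $\CF$ and an $i$-swap generate a subgroup of $\stab(S_i)\cap K_{(2,2)}$ with $I=\{i\}$. This identifies $M_0,M_1,M_2$ and shows that the eleven groups are distinct.
\end{proof}

\section{Maximal subgroups as stabilizers of closed sets}\label{sec3}

We now turn to arbitrary maximal subgroups of infinite index, and begin with those that do not act minimally. The statement below extends Savchuk's theorem on points. Analogous criteria for topological full groups appear in \cite{GV,Ma}.

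\begin{theorem}\label{thm-nonmin}
The maximal subgroups of infinite index of $F$ which do not act minimally on $(0,1)$ are exactly the groups $H=\stab(X)$, where $X$ is a non-empty proper closed subset of $(0,1)$, such that $\pi(H)=\IZ^2$ and $H$ acts minimally on $X$.
\end{theorem}
\begin{proof}
Let $M$ be such a maximal subgroup. Since $(1,-1)\in\pi(M)$, some compact subinterval of $(0,1)$ meets every orbit. By Zorn's lemma there is a minimal non-empty closed invariant set $X$, and $X\neq(0,1)$. Then $M\leq\stab(X)\neq F$, so $M=\stab(X)$.

Conversely, let $H$ and $X$ be as in the statement, so that $H\neq F$, and let $G$ be strictly larger than $H$. Call the components of $(0,1)\setminus X$ gaps. The group $H$ contains all elements of $F$ supported in a gap, so the standard intervals inside one gap are all $\sim_H$-equivalent. Some element of $G$ sends a point of $X$ into a gap $J$. Let $C$ be the $\sim_G$-class of the standard intervals inside $J$.

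Let $\Omega$ be the set of points having a neighborhood in which all sufficiently short standard intervals belong to $C$. It is open and $G$-invariant, and contains $J$. Hence it meets $X$, and by minimality it contains $X$. Every gap has an endpoint in $X$. It therefore contains an interval of $C$, and so lies in $\Omega$. Thus $\Omega=(0,1)$. By compactness of the intervals $[u]$, Corollary \ref{cor-gen} gives $G=F$.
\end{proof}

\section{Maximal infinite index subgroups of $F$ acting minimally}\label{sec4}

This section is devoted to the following realization theorem.

\begin{theorem}\label{thm-real}
Let $H$ be a closed subgroup of $F$ which acts minimally on $(0,1)$ and satisfies $\pi(H)=k\IZ\oplus l\IZ$ for some $k,l\geq1$. Then $F$ has infinitely many conjugacy classes of maximal subgroups of infinite index which act minimally on $(0,1)$ and are isomorphic to $H$.
\end{theorem}

For instance, one may take $H=\CF$, or $H=F$, which recovers the existence of a maximal copy of $F$ proved in \cite{G3}. Combining the theorem with Theorems \ref{thm-golan} and \ref{thm-nonmin}, we obtain the characterization announced in the Introduction.

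\begin{corollary}\label{cor-char}
A group is isomorphic to a maximal subgroup of infinite index of $F$ if and only if it is isomorphic to a subgroup $H\leq F$ with $\pi(H)=\IZ^2$ such that either
\begin{enumerate}
\item $H$ is closed and acts minimally on $(0,1)$, or
\item $H$ is the stabilizer of a non-empty proper closed subset of $(0,1)$ on which it acts minimally.
\end{enumerate}
The groups in {\rm (1)} give exactly the isomorphism types of the maximal subgroups of infinite index that act minimally.
\end{corollary}

The proof of Theorem \ref{thm-real} has two steps. We first describe $H$ by a substitution which need not be binary. We then make that substitution binary in a carefully chosen way.

\begin{definition}
A substitution $\CP$ on an alphabet $E\sqcup\{L,R\}$ and a word $W$ form an \textbf{admissible pair} if the following conditions hold.
\begin{enumerate}
\item[(A1)] $W=LP_0R$, $W_L=LP_1$ and $W_R=P_2R$, where the $P_i$ are non-empty words in $E$. For $e\in E$, $W_e$ is a word in $E$ of length at least two.
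\item[(A2)] For some $b\in E$ the word $W_b$ ends with $b$. For all $e,f\in E$ there are words $U,V$ with $f\equiv UeV$.
\item[(A3)] If $UYV\equiv W\equiv U'YV'$ and $Y$ is non-empty, then $U\equiv U'$ and $V\equiv V'$.
\item[(A4)] The homomorphism $(\nu_L,\nu_R)\colon D(\CP,W)\to\IZ^2$ is onto.
\end{enumerate}
\end{definition}

Condition (A3) and the second half of (A2) are statements about the monoid, so they survive the moves of Lemma \ref{lem-moves}. Condition (A3) reflects a known property of cores of subgroups, see \cite[Section 10]{G1}.

\begin{proposition}\label{prop-adm}
Every $H$ as in Theorem \ref{thm-real} is isomorphic to the diagram group of an admissible pair.
\end{proposition}
\begin{proof}
Take the $\sim_H$-classes $\bar u$ as letters, with the rules $\bar u\to\overline{u0}\,\overline{u1}$, and let $\rho$ be the class of the empty word. Since $H$ is closed, it is the diagram group at $\rho$.

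We first check (A3) for $\rho$. After passing to expansions of $U,V,U',V',Y$, we may assume that $UYV$ and $U'YV'$ are the words of leaf labels of two trees. Some $h\in H$ has the branch pair $u\to u'$, where $u,u'$ are the leaves carrying the first letter of $Y$. Take a tree diagram of $h$ whose trees refine the two given ones. Its part to the left of $[u]$ gives a common expansion of $U$ and $U'$. The last letter of $Y$ gives $V\equiv V'$ in the same way.

Next choose $h\in H$ with $\pi(h)=(k,0)$, and let $\alpha$ be least such that $h$ is the identity on $[\alpha,1]$. Then $\alpha\in(0,1)$ is dyadic and $h'(\alpha^-)\neq1$. Hence $v1^j\sim_Hv$ for some $j\geq1$ and some inner word $v$ such that $[v]$ has right endpoint $\alpha$. Put $b=\bar v$, and let $E$ be the set of descendants of $b$.

Let $u$ be an inner word. By minimality, each point of $[u]$ can be moved by $H$ into the interior of $[v]$. By compactness, $\overline{uz}\in E$ for all sufficiently long $z$. Also, some element of $H$ moves $\alpha$ into the interior of $[u]$. For large $n$ it maps $[v1^{nj}]$ affinely onto a standard subinterval of $[u]$, so $b$ is a descendant of $\bar u$. Thus all letters of $E$ are descendants of each other, which gives the second half of (A2).

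Choose $n\geq1$ with $0^n\sim_H0^{n+k}$ and $1^n\sim_H1^{n+l}$, and let $L,R$ be the classes of $0^n,1^n$. Every infinite binary word has infinitely many prefixes whose classes lie in $E\cup\{L,R\}$. By K\"onig's lemma, the rules of the remaining letters expand each of those letters to a word in $E\cup\{L,R\}$. Use these expansions in the base word and, by (M2), in the rules of $L$ and $R$. Then delete the remaining letters by (M1). After applying the rule of $L$ once more to the base word, we have (A1).

The exponents $i$ with $0^i\sim_H0^n$ form an arithmetic progression with difference $k$, and similarly at the other end. So $(\nu_L,\nu_R)$ is $\pi$ with its coordinates divided by $k$ and $l$, which gives (A4). Finally, expand the last letter of $W_b$ repeatedly until it is $b$. This is a move (M2), and completes (A2).
\end{proof}

We now fix an admissible pair $(\CP,W)$ and construct a binary substitution $\CQ$ with the same diagram group.

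Write $W_b=Yb$. Add a letter $c$ with rule $c\to Y$, and replace the rule of $b$ by $b\to cb$. The elements of $(E\setminus\{b\})\cup\{c\}$ are called \emph{main letters}. Choose pairwise distinct integers $n_e\geq4$, one for each main letter.

Every expansion of $b$ ends with $b$. By (A2), every main letter therefore has an expansion containing $b$. Define the rank of $e\in E\cup\{c\}$ to be its distance to $b$ in the graph in which each letter points to the letters of its rule. If $e$ is main, rules of smaller rank expand $W_e$ to a word containing $b$. The rule of $b$, which has rank zero, then produces an arbitrarily long power of $c$. By (M2) we may thus assume that the rule of each main letter is
\[
e\to U_e\,c^{\,2n_e+2}\,V_e,
\]
where $U_e,V_e$ are non-empty words in $E\cup\{c\}$.

For every word $y_1\cdots y_j$ in $E\cup\{c\}$ with $j\geq2$, add a \emph{comb letter} with the rule
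\begin{equation}\label{eq-comb}
\cb{y_1\cdots y_j}\to y_1\cb{y_2\cdots y_j},
\end{equation}
where $\cb{y}$ means $y$ for a single letter. Put $d=\cb{cc}$. For each main letter $e$, add \emph{spine letters} $e_1,\ldots,e_{n_e+2}$ and use the rules
\begin{equation}\label{eq-spine}
\begin{aligned}
e&\to e_1\cb{V_e}, & e_1&\to e_2\,c,\\
e_i&\to e_{i+1}\,d\quad(2\leq i\leq n_e+1),\qquad & e_{n_e+2}&\to\cb{U_e}\,c .
\end{aligned}
\end{equation}
Finally add letters $\rho,\rho'$ and use the rules
\begin{equation}\label{eq-root}
\rho\to L\rho',\qquad\rho'\to\cb{P_0}R,\qquad L\to L\cb{P_1},\qquad R\to\cb{P_2}R .
\end{equation}
Together with $b\to cb$, the rules \eqref{eq-comb}--\eqref{eq-root} form a binary substitution $\CQ$. It arises from the previous one by a move (M1) followed by a move (M2). Since $\rho\equiv W$, we obtain
\[
D(\CP,W)\cong M:=D(\CQ,\rho)\leq F .
\]
On $M$ we have $(\nu_L,\nu_R)=\pi$, so $\pi(M)=\IZ^2$ by (A4).

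Let $Q$ be the set of labels of inner words. The shape of the rules shows that
\begin{equation}\label{eq-paths}
\text{every infinite path in $Q$ meets a main letter or is eventually constant at $b$.}
\end{equation}
Consequently, every letter of $Q$ has a main letter, and hence both $c$ and $d$, among its descendants.

\begin{lemma}\label{lem-basic}
The following statements hold.
\begin{enumerate}
\item Inner words with the same label are $\sim_M$-equivalent.
\item If $s\in Q$, then $s\cdot z$ is a descendant of $c$ for all sufficiently long $z$.
\item The group $M$ acts minimally on $(0,1)$.
\item If all non-empty words in $E$ are equal in the monoid, then $M$ is transitive on increasing $n$-tuples of dyadic rationals in $(0,1)$, for every $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose trees having the two words as leaves. Their leaf labels read $UsV$ and $U'sV'$. By (A3), $U$ and $U'$ have a common expansion, and so do $V$ and $V'$. These expansions give the required tree diagram.

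(2) For $e\in E$ we have $c\equiv UeV$ for some $U,V$, by (A2). A common expansion of the two sides shows that $e$ has an expansion made of descendants of $c$. The letter $s$ equals a word in $E$ in the monoid, so it has such an expansion too.

(3) By (2), any $x\in(0,1)$ lies in an interval $[v]$ labelled by a descendant of $c$. Every inner interval $[u]$ contains a standard interval with that label. By (1), the orbit of $x$ meets $[u]$.

(4) Given two tuples, take sufficiently fine trees whose subdivisions contain them. The points of each tuple cut the word of leaf labels into pieces $LY_0,Y_1,\ldots,Y_nR$, where the $Y_i$ are non-empty words in $Q$. Corresponding pieces are equal in the monoid, and their common expansions give the required element.
\end{proof}

The next lemma is the key point. It says that the integer $n_e$ allows one to recognize the letter $e$ in any quotient in which $c$ and $d$ remain distinct.

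\begin{lemma}\label{lem-rigid}
Let $\approx$ be an equivalence relation on $Q$ such that $s\approx s'$ implies $s\cdot i\approx s'\cdot i$ for $i=0,1$. Suppose that $c\not\approx d$. If $s\approx s'$, then $s\cdot z=s'\cdot z$ for all sufficiently long $z$.
\end{lemma}
\begin{proof}
Define the \emph{code} of $s\in Q$ to be the sequence whose $j$-th term, for $j\geq0$, is $s\cdot0^j1\in\{c,d\}$ if $s\cdot0^j$ is a spine letter, and is the symbol $*$ otherwise. A path which always turns left meets at most three non-spine letters in a row, namely a comb letter, the letter $b$, and a main letter $f$. It then runs through the whole spine of $f$. So every code is a tail of a sequence made of blocks $c\,d^{\,n_f}c$ separated by one, two or three stars.

Suppose first that $s=e$ is a main letter. Its code begins with $*\,c\,d^{\,n_e}c$. Since $c\not\approx d$, the codes of $e$ and $s'$ cannot show $c$ and $d$ at the same position. Hence the terms $2,\ldots,n_e+1$ of the code of $s'$ differ from $c$, and the terms $1$ and $n_e+2$ differ from $d$.

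A run of consecutive terms different from $c$ consists either of at most three stars or entirely of $d$'s. As $n_e\geq4$, the terms $2,\ldots,n_e+1$ are $d$'s, and they are exactly the $d$'s of one block. So $s'\cdot00=f_2$ for a main letter $f$ with $n_f=n_e$, and therefore $f=e$. The only letter with left child $e_2$ is $e_1$, and the only letter with left child $e_1$ is $e$. Thus $s'=e$.

Now let $s\approx s'$ be arbitrary, and read the same infinite binary word from both letters. If one of the two paths meets a main letter, they coincide from that moment on, by the case just treated. Otherwise both are eventually constant at $b$, by \eqref{eq-paths}. So the paths always merge, and K\"onig's lemma bounds the time at which they do.
\end{proof}

\begin{proposition}\label{prop-max}
The group $M$ is a maximal subgroup of infinite index of $F$. As the integers $n_e$ vary, it runs through infinitely many conjugacy classes.
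\end{proposition}
\begin{proof}
Let $G\leq F$ be strictly larger than $M$. For $s,s'\in Q$, write $s\approx s'$ if inner words with these labels are $\sim_G$-equivalent. By Lemma \ref{lem-basic}(1) this is a well-defined equivalence relation, and it is compatible with taking children.

Suppose that $c\not\approx d$. Any $g\in G$ has a tree diagram whose first branch pair is labelled by $L$ on both sides, and whose last one is labelled by $R$ on both sides. The other pairs consist of inner words. By Lemma \ref{lem-rigid} they can be refined to pairs with equal labels. So $g\in M$, which contradicts $G\neq M$.

Hence $c\approx d$. Both children of $d$ equal $c$, so $c\cdot0\approx c\approx c\cdot1$, and all descendants of $c$ are equivalent. By Lemma \ref{lem-basic}(2) and Corollary \ref{cor-gen}, $G=F$.

Since $(0,1)\in\pi(M)$, some element of $M$ fixes a dyadic point of $(0,1)$ and has right slope $2^j$ there, with $j\geq1$. The least such $j$ is invariant under conjugation in $F$, and equals $1$ for $F$ itself. An element of this kind has a branch pair $u0^j\to u$ of inner words with equal labels. This gives a closed path of length $j$ in $Q$ which always turns left. It contains a whole spine, so $j>\min_e n_e$. Therefore $M\neq F$, and the invariant is unbounded as the $n_e$ vary. The index of $M$ is infinite because $\pi(M)=\IZ^2$.
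\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-real}]
Apply the construction to the admissible pair given by Proposition \ref{prop-adm}, and use Lemma \ref{lem-basic}(3) and Proposition \ref{prop-max}.
\end{proof}

\section{On maximal subgroups which are not Brown--Thompson groups}\label{sec5}

In this section we apply the construction to explicit admissible pairs and compare the resulting groups with the known examples.

\begin{theorem}\label{thm-exotic}
For every $r\in\{2,3,\ldots,\infty\}$ there is a maximal subgroup $H_r$ of infinite index in $F$ such that
\begin{enumerate}
\item $H_r$ is transitive on increasing $n$-tuples of dyadic rationals in $(0,1)$ for all $n$, and acts minimally on $(0,1)$;
\item the abelianization of $H_r$ is free abelian of rank $r$;
\item $H_r$ is not isomorphic to $F_m$ for any $m\geq2$.
\end{enumerate}
The group $H_2$ is of type $F_\infty$. In particular, it is finitely presented.
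\end{theorem}

For $r=2$ take $E=\{a,t\}$, with the rules
\begin{equation}\label{eq-two}
a\to ata,\qquad t\to at^4a .
\end{equation}
For $r\geq3$ take $E=\{a\}\cup\{t_n\}_{n\geq0}\cup\{s_n\}_{n\geq1}$ and put $t=t_0$. Choose a map $\zeta\colon\{1,2,\ldots\}\to\{a,t_1,t_2,\ldots\}$ which takes the value $a$ exactly $r-1$ times and every other value exactly once. The rules are
\begin{equation}\label{eq-inf}
a\to ata,\qquad t_n\to a\,t_{n+1}s_{n+1}t_{n+1}\,a,\qquad s_n\to at\,s_n\,\zeta(n)\,ta .
\end{equation}
In both cases add $L\to La$ and $R\to aR$, call the resulting substitution $\CP_r$, and put $W=LaR$.

\begin{lemma}\label{lem-trivial}
All non-empty words in $E$ are equal in the monoid of $\CP_r$, and $(\CP_r,W)$ is admissible.
\end{lemma}
\begin{proof}
Consider the semigroup of non-empty words in $E$ modulo $\equiv$. Every $W_e$ begins and ends with $a$, and $ata\equiv a$. So $at$ is a left identity and $ta$ is a right identity. Hence the semigroup has an identity element, and $t=a^{-1}$.

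For $r=2$ the second rule reads $t=t^2$, so $t$ and $a$ are trivial. For $r\geq3$, if $t_n$ is invertible then so is $t_{n+1}s_{n+1}t_{n+1}$, and hence so are $t_{n+1}$ and $s_{n+1}$. The semigroup is therefore a group. The third rule says that each $\zeta(n)$ is trivial. Thus $a$ and all the $t_n$ are trivial, and by the second rule so are the $s_n$.

Conditions (A1) and (A2) are now clear, with $b=a$. The words equal to $W$ are the words $LYR$ with $Y$ a word in $E$, and we have $LY\equiv L$ and $YR\equiv R$. This gives (A3). For (A4), apply the rule of $L$ or of $R$ to $W$, and return along a path from $aa$ to $a$.
\end{proof}

Let $H_r\cong D(\CP_r,W)$ be a maximal subgroup given by Proposition \ref{prop-max}.

\begin{lemma}\label{lem-ab}
The abelianization of $H_r$ is free abelian of rank $r$.
\end{lemma}
\begin{proof}
By \cite[Theorem 11.3]{GuS1}, the commutator subgroup of a diagram group is the kernel of the homomorphism that counts, with signs, the edges $(U,e,V)$ of a loop according to the rule and the classes of $U$ and $V$ in the monoid. By (A3), these classes are determined by $e$. So the abelianization is the image of $\nu$.

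Define $\partial\colon\IZ^{(E)}\to\IZ^{(E)}$ by letting $\partial e$ be the sum of the letters of $W_e$ minus $e$. A loop with $\nu_L=\nu_R=0$ has $\nu\in\ker\partial$. Conversely, let $\sum e_i-\sum f_j$ be a non-zero element of $\ker\partial$. A path with this value of $\nu$ joins the word $Y=\prod e_i\prod W_{f_j}$ to the word $Y'=\prod W_{e_i}\prod f_j$, which is a permutation of $Y$. Fix a path from each letter to $a$. Applying these paths letter by letter joins $Y$ and $Y'$ to $a^{|Y|}$ by two paths with equal $\nu$. We obtain a loop at $Y$, and hence at $LYR\equiv W$, with the prescribed $\nu$. By (A4), the image of $\nu$ is thus isomorphic to $\IZ^2\oplus\ker\partial$.

For $r=2$ we have $\partial a=a+t$ and $\partial t=2a+3t$, so $\ker\partial=0$. For $r\geq3$ we have
\[
\partial a=a+t_0,\qquad\partial t_n=2a+2t_{n+1}+s_{n+1}-t_n,\qquad\partial s_n=2\partial a+\zeta(n).
\]
The elements $\partial a$ and $\partial t_n$, together with $a,t_1,t_2,\ldots$, form a basis of $\IZ^{(E)}$. So $\ker\partial$ is isomorphic to the kernel of the linear map $s_n\mapsto\zeta(n)$, which has rank $r-2$.
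\end{proof}

A group of increasing homeomorphisms of $(0,1)$ is \emph{locally moving} if, for every open interval $J$, the elements supported in $J$ have no common fixed point in $J$. By Rubin's theorem \cite{Ru}, in the form given in \cite{BMRT}, every isomorphism between two such groups is conjugation by a homeomorphism of $(0,1)$. The group $F_m$ is locally moving and has $m-1$ orbits on $\IZ[1/m]\cap(0,1)$, see \cite[Section 2]{G3}.

\begin{lemma}\label{lem-rubin}
Let $H\leq F$ be closed and transitive on increasing $n$-tuples of dyadic rationals in $(0,1)$ for all $n$. If $H\cong F_m$, then $m=2$, and $\phi H\phi^{-1}=F$ for an increasing homeomorphism $\phi$ which maps the set of dyadic rationals onto itself.
\end{lemma}
\begin{proof}
Given $x\in J$, take dyadic points $y_1<y_2<x<y_3<y_4$ in $J$. Some element of $H$ fixes $y_1$ and $y_4$ and sends $y_2$ to $y_3$. As $H$ is closed, we may replace it by the identity outside $[y_1,y_4]$. So $H$ is locally moving, and $\phi H\phi^{-1}=F_m$ for some homeomorphism $\phi$. The reflection of $[0,1]$ normalizes $F_m$, so we may take $\phi$ increasing.

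The group of germs of $F_m$ at an $m$-adic point of $(0,1)$ is $\IZ^2$, while that of $H$ at a non-dyadic point is cyclic. Hence $\phi^{-1}$ maps the $m$-adic points onto a non-empty $H$-invariant set of dyadic points, that is, onto all of them. So $F_m$ has only one orbit of $m$-adic points, and $m=2$.
\end{proof}

The group $H_2$ has the same abelianization as $F$ and the same orbits on tuples of dyadic rationals, so a finer invariant is needed. The following argument adapts the use of zeta functions in \cite{MM1,MM2}.

\begin{proposition}\label{prop-det}
The group $H_2$ is not isomorphic to $F$.
\end{proposition}
\begin{proof}
It is convenient to use a small binary form of \eqref{eq-two}, namely
\begin{equation}\label{eq-six}
\begin{aligned}
a&\to a\cb{ta}, & \cb{ta}&\to ta, & \cb{tt}&\to tt,\\
t&\to\cb{att}\cb{tta},\quad & \cb{att}&\to a\cb{tt},\quad & \cb{tta}&\to t\cb{ta},
\end{aligned}
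\end{equation}
together with \eqref{eq-root} for $P_0=P_1=P_2=a$. By Lemma \ref{lem-moves} it defines a closed subgroup $H\cong H_2$. The proofs of parts (1) and (4) of Lemma \ref{lem-basic} apply to $H$ without change.

Let $\Gamma$ be the graph on the six letters of \eqref{eq-six}, with an edge from $s$ to $s\cdot i$ for $i=0,1$, and let $A$ be its adjacency matrix. The four comb letters give a unitriangular block of $I-A$. Eliminating it, we find
\begin{equation}\label{eq-det}
\det(I-A)=\det\begin{pmatrix}1-2&-1\\-2&1-4\end{pmatrix}=1 .
\end{equation}
We assume that $H\cong F$ and deduce that this determinant is $-1$.

The homeomorphism $\phi$ of Lemma \ref{lem-rubin} lifts to a homeomorphism of the Cantor set of infinite binary words, on which $F$ acts by replacing prefixes. For $f\in F$ let $\lambda(f,\xi)\in\IZ$ be the base $2$ logarithm of the slope of $f$ at $\xi$. It is locally constant in $\xi$. For any subgroup of $F$, it embeds the group of germs at $\xi$ in $\IZ$. Call the orbit of a non-constant word $\xi$ \emph{periodic} if this group is non-trivial. The group then has a unique generator for which $\xi$ is repelling. The map $\phi$ matches the periodic orbits of $H$ with those of $F$, and repelling generators with repelling generators.

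By a \emph{cycle} of a graph we mean a closed path which is not a proper power, up to rotation. A non-trivial germ of $H$ fixing $\xi$ is given, up to inversion, by a branch pair $uz\to u$, where $u$ is inner, $\xi=uz^\infty$, and $z$ is a closed path at the label of $u$. All such branch pairs occur in $H$, by Lemma \ref{lem-basic}(1). For the same reason, two non-constant words lie in the same $H$-orbit exactly when their paths in $\Gamma$ have a common tail. So the periodic orbits of $H$ correspond to the cycles of $\Gamma$, and the repelling generator goes once around the cycle.

In the same way, the periodic orbits of $F$ correspond to the cycles of the graph with one vertex and two loops, and the value of $\lambda$ on the repelling generator is the length of the cycle. Thus $\phi$ induces a bijection $\gamma\mapsto\gamma'$ between the cycles of the two graphs.

For each vertex $s$ of $\Gamma$ choose an inner word $u_s$ with label $s$. For $i=0,1$ choose $h_{s,i}\in H$ with the branch pair $u_si\to u_{s\cdot i}$. On the infinite path which starts at $s$ and reads $\xi=\xi_1\xi_2\ldots$, define
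\[
\kappa(s,\xi)=\lambda\bigl(\phi\circ h_{s,\xi_1}\circ\phi^{-1},\ \phi(u_s\xi)\bigr).
\]
This function is locally constant on a compact space, so it depends only on the first $N+1$ edges of the path, for some $N$. Let $\Gamma_N$ be the graph whose vertices and edges are the paths of $\Gamma$ of lengths $N$ and $N+1$. It has the same cycles as $\Gamma$, and $\kappa$ is a weight on its edges.

If a cycle $\gamma$ reads $z$ from $s$, the composite of the elements $h_{s',i}$ along it has the branch pair $u_sz\to u_s$. It is therefore the repelling generator at $u_sz^\infty$. By the chain rule, the total weight $\kappa(\gamma)$ equals the length $|\gamma'|$.

Let $B(q)$ be the adjacency matrix of $\Gamma_N$ in which an edge of weight $j$ contributes $q^j$. Recall that for a finite graph with an indeterminate on each edge, the determinant of the identity minus the adjacency matrix is the product, over all cycles, of one minus the monomial of the cycle. We may specialize this identity to $B(q)$, because all cycles have positive weight and only finitely many have any given weight. Applying it also to the graph with two loops, we get
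\[
\det(I-B(q))=\prod_\gamma\bigl(1-q^{\kappa(\gamma)}\bigr)=\prod_{\gamma'}\bigl(1-q^{|\gamma'|}\bigr)=1-2q .
\]
The two ends are Laurent polynomials, so $\det(I-B(1))=-1$. With all weights equal to $1$, the same identity gives $\det(I-qB(1))=\det(I-qA)$. Hence $\det(I-A)=-1$, which contradicts \eqref{eq-det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exotic}]
Part (1) follows from Lemmas \ref{lem-basic} and \ref{lem-trivial}, and part (2) is Lemma \ref{lem-ab}. If $H_r\cong F_m$, then $m=2$ by Lemma \ref{lem-rubin}, and so $r=2$ by part (2). This is excluded by Proposition \ref{prop-det}.

By \cite[Theorem 9.3]{GuS2}, the diagram groups of a finite directed $2$-complex with finitely many homotopy classes of non-empty paths are of type $F_\infty$. We may regard $\CP_2$ as such a complex with three vertices. The letters $a$ and $t$ are loops at the middle vertex, $L$ enters it, and $R$ leaves it. By Lemma \ref{lem-trivial} the only classes are those of $a$, $L$, $R$ and $LR$. So $H_2$ is of type $F_\infty$.
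\end{proof}

Corollary \ref{cor-char} tells us which groups occur as maximal subgroups, but not when two of them are isomorphic. In particular, the following points remain open.

\begin{question}
Does $F$ have uncountably many isomorphism classes of maximal subgroups? Are there infinitely many isomorphism classes of finitely generated maximal subgroups of infinite index which act minimally and are not Brown--Thompson groups?
\end{question}

\begin{thebibliography}{BMRT}

\bibitem[A]{A} V. Aiello, \emph{Remarks on some maximal subgroups of $F$ and on the $\vec F$-index of knots}, arXiv:1910.05045.

\bibitem[AN]{AN} V. Aiello and T. Nagnibeda, \emph{On the $3$-colorable subgroup $\mathcal F$ and maximal subgroups of Thompson's group $F$}, Ann. Inst. Fourier \textbf{73} (2023); arXiv:2103.07885.

\bibitem[BBQS]{BBQS} J. Belk, C. Bleak, M. Quick and R. Skipper, \emph{Type systems and maximal subgroups of Thompson's group $V$}, Trans. Amer. Math. Soc. Ser. B \textbf{12} (2025).

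\bibitem[BMRT]{BMRT} J. Brum, N. Matte Bon, C. Rivas and M. Triestino, \emph{Locally moving groups and laminar actions on the line}, arXiv:2104.14678.

\bibitem[CFP]{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. \textbf{42} (1996).

\bibitem[G1]{G1} G. Golan, \emph{The generation problem in Thompson group $F$}, Mem. Amer. Math. Soc.; arXiv:1608.02572.

\bibitem[G2]{G2} G. Golan, \emph{On maximal subgroups of Thompson's group $F$}, Groups Geom. Dyn.; arXiv:2209.03244.

\bibitem[G3]{G3} G. Golan, \emph{Higman--Thompson groups $F_n$ all the way down}, arXiv:2607.04038.

\bibitem[G4]{G4} G. Golan, \emph{Finiteness properties of closed subgroups of Thompson's group $F$}, arXiv:2609.14702.

\bibitem[GS1]{GS1} G. Golan and M. Sapir, \emph{On subgroups of R. Thompson's group $F$}, Trans. Amer. Math. Soc. \textbf{369} (2017).

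\bibitem[GS2]{GS2} G. Golan and M. Sapir, \emph{On the stabilizers of finite sets of numbers in the R. Thompson group $F$}, St. Petersburg Math. J. \textbf{29} (2018).

\bibitem[GV]{GV} R. Grigorchuk and Y. Vorobets, \emph{On maximal subgroups of ample groups}, preprint, 2024.

\bibitem[GuS1]{GuS1} V. Guba and M. Sapir, \emph{Diagram groups}, Mem. Amer. Math. Soc. \textbf{130} (1997).

\bibitem[GuS2]{GuS2} V. Guba and M. Sapir, \emph{Diagram groups and directed $2$-complexes: homotopy and homology}, J. Pure Appl. Algebra \textbf{205} (2006).

\bibitem[Jo1]{Jo1} V. F. R. Jones, \emph{Some unitary representations of Thompson's groups $F$ and $T$}, J. Comb. Algebra \textbf{1} (2017).

\bibitem[Jo2]{Jo2} V. F. R. Jones, \emph{A no-go theorem for the continuum limit of a periodic quantum spin chain}, Comm. Math. Phys. \textbf{357} (2018).

\bibitem[MM1]{MM1} K. Matsumoto and H. Matui, \emph{Continuous orbit equivalence of topological Markov shifts and Cuntz--Krieger algebras}, Kyoto J. Math. \textbf{54} (2014).

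\bibitem[MM2]{MM2} K. Matsumoto and H. Matui, \emph{Continuous orbit equivalence of topological Markov shifts and dynamical zeta functions}, Ergodic Theory Dynam. Systems \textbf{36} (2016).

\bibitem[Ma]{Ma} H. Matui, \emph{Stabilizers and maximal subgroups of topological full groups}, arXiv:2610.15253.

\bibitem[PS]{PS} B. Parry and D. Sullivan, \emph{A topological invariant of flows on $1$-dimensional spaces}, Topology \textbf{14} (1975).

\bibitem[Ren]{Ren} Y. Ren, \emph{From skein theory to presentations for Thompson group}, J. Algebra \textbf{498} (2018).

\bibitem[Ru]{Ru} M. Rubin, \emph{On the reconstruction of topological spaces from their groups of homeomorphisms}, Trans. Amer. Math. Soc. \textbf{312} (1989).

\bibitem[Sav]{Sav} D. Savchuk, \emph{Schreier graphs of actions of Thompson's group $F$ on the unit interval and on the Cantor set}, Geom. Dedicata \textbf{175} (2015).

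\end{thebibliography}
\end{document}
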